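# An upper bound on the top-quark Yukawa coupling in heterotic string vacua

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The string explanation of the top-quark mass in $SU(5)\times U(1)$ supergravity rests on the relation $\lambda_t={\cal O}(g)$ at the string scale. This relation has been checked model by model, and it fails in parts of moduli space. We derive its upper half for all perturbative supersymmetric heterotic vacua. At tree level $\lambda_t\le g\exp(KN/\delta)$, where $N$ counts the internal operators of dimension below $3/2$, $\delta$ is the Kaluza–Klein gap in string units, and $K$ is a universal constant. A parametrically large top Yukawa coupling therefore requires a vanishing gap or a diverging number of light string states. The result follows from a new bound on the operator product coefficients of a unitary two-dimensional conformal field theory in terms of its spectrum. Our value of $K$ is far too large for numerical use.

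## 1. Introduction

The top quark is the only fermion whose mass is comparable to the electroweak scale, so its Yukawa coupling is the only one comparable to a gauge coupling. In field theory this is an accident. In string theory both couplings are three-point amplitudes proportional to the string coupling, and their ratio is calculable.

Lopez, Nanopoulos and Zichichi [1] explained the top-quark mass in this way. They argued that string models generically give $\lambda_t={\cal O}(g)$, relying on the free-fermionic result [2, 3]

$$\lambda_t(M_U)=\sqrt2\,g\cos\theta_t ,\tag{1}$$

where $\theta_t$ is a mixing angle. What is known about this claim today is of two kinds:

1. Equation (1) is still the prediction of free-fermionic models [3], including string-derived $SU(5)\times U(1)$ [4]. Normalized couplings can now also be computed numerically on individual Calabi–Yau spaces [5].
2. No constant bounds $\lambda_t/g$ in all vacua. Twisted orbifold couplings can grow with the volume [6], and Calabi–Yau couplings diverge at conifold points [7].

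A general statement must therefore say what prevents a large coupling. The closest results come from the conformal bootstrap. Lin, Shao, Simmons-Duffin, Wang and Yin [8] bounded the operator product (OPE) coefficients of heavy operators by those of light ones. This gives an absolute bound only if the spectral gap exceeds a critical value. Otherwise it leaves open whether a light coefficient can diverge while the spectrum stays regular. Numerical bounds relating the gap to Yukawa couplings exist for $(2,2)$ theories [9]. Ooguri and Wang [10] analysed limits of vanishing gap, assuming that four-point functions stay finite.

Here we show that the spectrum alone bounds the couplings, for any positive gap. The argument needs no free fields, no geometry and no $(2,2)$ supersymmetry. To our knowledge it gives the first bound on $\lambda_t/g$ valid throughout the perturbative heterotic string.

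## 2. The top Yukawa coupling: bottom-up view

We first recall how the string-scale coupling enters $m_t$ [11]. Let $\ell=\ln(M_U/\mu)$ and $\Gamma=\frac{16}3g_3^2+3g_2^2+\frac{13}{15}g_1^2$. The gauge couplings may include the running due to the vector-like quarks of Ref. [1]. At one loop,

$$8\pi^2\frac{d\lambda_t^{-2}}{d\ell}=6+(\lambda_b^2-\Gamma)\lambda_t^{-2}.$$

Put $Z=\exp\int_0^\ell\Gamma/8\pi^2$ and $B=\frac3{4\pi^2}\int_0^\ell Z$. Dropping the positive $\lambda_b^2$ term and integrating, we find for the running mass

$$m_t\le m_*\Big[1+\frac1{B\lambda_t^2(M_U)}\Big]^{-1/2},\qquad m_*=(174\ {\rm GeV})\sin\beta\,\sqrt{Z/B}.\tag{2}$$

The value $m_*$ corresponds to a Landau pole at $M_U$. The low-energy theory allows $\lambda_t(M_U)$ to be arbitrarily large, so any restriction has to come from the string.

## 3. The top Yukawa coupling: top-down view

A four-dimensional supersymmetric heterotic vacuum is specified by an internal $(0,2)$ superconformal theory with $(c_L,c_R)=(22,9)$ and integer R-charges in the Neveu–Schwarz (NS) sector [12]. We assume the standard properties of a compact conformal field theory:

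- It is unitary and crossing symmetric, with a unique vacuum $\Omega$ and a discrete spectrum.
- Its NS partition function is finite and invariant under the modular $S$ transformation.
- Its bosonic fields, including the stress tensor, generate a local, conformally covariant net of von Neumann algebras (the Haag–Kastler axioms).

A massless chiral multiplet corresponds to a unit-normalized chiral primary $\Phi$ of weights $(1,\frac12)$. Spectral flow turns $\Phi$ into a unit primary $\tilde\Phi$ of weights $(1,1)$. A cubic amplitude is a universal spacetime factor times an internal three-point coefficient. For a level-one gauge group the canonically normalized coupling is therefore

$$\lambda_{123}=\sqrt2\,g\,|C(\Phi_1,\Phi_2,\tilde\Phi_3)|,\tag{3}$$

with the constant fixed by the free-fermionic case [2]. At level $k$ one replaces $g$ by $\sqrt k\,g$. For the top quark in $SU(5)\times U(1)$ the three fields lie in the matter ${\bf10}$, the matter $\bar{\bf5}$ and the Higgs $\bar{\bf5}$. Mixing angles are included, because a unit linear combination of such primaries is again one.

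Two spectral quantities will enter. Let $N$ be the number of internal NS operators with $h+\bar h<3/2$, including the identity. Let $\delta$ be the smaller of $1$ and the lowest non-zero dimension of an internal scalar. If $\delta<1$, that scalar gives a spin-two particle with $\alpha'm^2=2\delta$, the lightest Kaluza–Klein graviton.

Our main result is that **there is a constant $K$, the same for all vacua, such that every tree-level cubic coupling, and in particular that of the top quark, obeys**

$$\boxed{\ \lambda_t(M_U)\le g\,\exp(KN/\delta).\ }\tag{4}$$

## 4. The Yukawa sector and the light spectrum

Consider first any unitary theory with a unique vacuum, a discrete spectrum and a local net, restricted to its states of integer spin. Write $c=c_L+c_R$, $H=L_0+\bar L_0$ and ${\cal E}(v)=\langle v,Hv\rangle$. Let $\delta\le1$ be a positive lower bound on the non-zero eigenvalues of $H$. Let $T(f)=T_L(f)+T_R(f)$ be the energy density on the circle smeared with $f$, normalized so that $T(1)=H$.

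Let $\cal A$ be the algebra of the causal diamond over the half circle $I=\{|\theta|<\pi/2\}$. Let $\sigma$ be the vacuum state on $\cal A$, and let $\Delta$ and $J$ be its modular operator and conjugation. These act geometrically [13]. In particular $J$ commutes with $H$, and $JT(f)J=T(\tilde f)$ with $\tilde f(\theta)=f(\pi-\theta)$.

The natural cone [14]

$${\cal P}=\overline{\Delta^{1/4}{\cal A}_+\Omega}=\overline{\Delta^{-1/4}{\cal A}'_+\Omega}$$

is self-dual and consists of $J$-invariant vectors. Each normal state $\rho$ on $\cal A$ has a unique representative $\xi_\rho\in\cal P$, which depends continuously on $\rho$. In density-matrix language $\xi_\rho=\rho^{1/2}$. We write $v^\natural$ for the representative of the state defined by a vector $v$, and $S(\rho)$ for the relative entropy of $\rho$ with respect to $\sigma$.

Fix $E_0>0$ and put

$$E=12E_0+8c,\qquad\Lambda=600E,\qquad n=\#\{\text{states with }0<H\le\Lambda\}.$$

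Steps (a)–(e) below prove that every unit vector with ${\cal E}(v)<E_0$ satisfies

$$\langle\Omega,v^\natural\rangle\ge\exp(-6400\,\Lambda^2n/\delta).\tag{5}$$

Steps (f) and (g) turn this into Eq. (4).

The idea is to examine the state on smaller and smaller intervals. Its energy stays bounded, so it approaches the vacuum at a bounded rate. A state very far from the vacuum would then have to pass through many independent states of low energy.

We use two known results. The first is the quantum energy inequality [15]

$$T(f)\ge-\frac c{48\pi}\int\frac{f'^2}f\,d\theta\qquad(f\ge0).\tag{6}$$

On the circle it follows by passing to the coordinate in which a positive $f$ is constant. This shows that $T(f)$ is unitarily equivalent to $f_hH+\frac c{24}(f_a-f_h)$ plus the right side of (6), where $f_a\ge f_h$ are the arithmetic and harmonic means of $f$. Non-negative $f$ follow as limits.

The second consists of Lemmas 1 and 2 of Ceyhan and Faulkner [16]. Let ${\cal B}\subset{\cal A}$ be any half-sided modular inclusion. Write $k=-\ln\Delta$ for each algebra, so that $P=(k_{\cal A}-k_{\cal B})/2\pi\ge0$. Let $v$ have finite $\langle P\rangle_v$ and finite relative entropy on $\cal A$ and ${\cal A}'$.

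Lemma 1 states that the relative entropies on $\cal B$ and ${\cal B}'$ are finite, and that $S_{\cal A}-S_{\cal B}+S_{{\cal B}'}-S_{{\cal A}'}=2\pi\langle P\rangle_v$. By monotonicity,

$$S_{\cal A}-S_{\cal B}\le\langle k_{\cal A}-k_{\cal B}\rangle_v.\tag{7}$$

Let $\Delta_v$ be the relative modular operator defined by the map $xv\mapsto x^*\Omega$. Lemma 2 states that in the vector $\Delta^{-is}\Delta_v^{is}v$ the mean of $P$ is $R+e^{-2\pi s}(\langle P\rangle_v-R)$, with $0\le R\le\langle P\rangle_v$. Here $\Delta^{-is}P\Delta^{is}=e^{2\pi s}P$. For inclusions of the opposite orientation, complex conjugation gives the same statements with $s\to-s$.

Moving one of the four light-cone endpoints of a diamond inward gives a half-sided modular inclusion. For $\cal A$ the four generators are proportional to $P_i=T_{L,R}(1\pm\sin\theta)$, and $\sum_iP_i=2H$. Summing Lemma 2 over them gives

$${\cal E}(\Delta_v^{is}v)\le e^{2\pi|s|}{\cal E}(v).\tag{8}$$

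**(a) Reflection does not raise the energy.** We claim that

$${\cal E}(v^\natural)+{\cal E}((Jv)^\natural)\le2{\cal E}(v).\tag{9}$$

This is a two-sided form of Lemma 3 of Ref. [16]. We prove it by the Beurling–Deny argument [17].

Let $a\ge0$, and choose the sign for which $e^{\pm iaP_i}$ maps $\cal A$ into itself. Continuing the commutation relation of $P_i$ and $\Delta^{is}$ to $is=1/4$ gives, as in Ref. [18],

$$e^{-aP_i}\Delta^{1/4}x\Omega=\Delta^{1/4}e^{\pm iaP_i}x\Omega\qquad(x\in{\cal A}).$$

Hence $e^{-aP_i}$ preserves $\cal P$.

A $J$-invariant vector decomposes as $X=X_+-X_-$ with orthogonal $X_\pm\in\cal P$, and then $X^\natural=X_++X_-$ [14]. Since $\langle X_+,e^{-aP_i}X_-\rangle\ge0$, the mean of $(1-e^{-aP_i})/a$ is no larger in $X^\natural$ than in $X$. Letting $a\to0$ and summing over $i$ gives ${\cal E}(X^\natural)\le{\cal E}(X)$.

The same proof applies when $\cal A$ is tensored with a finite or infinite matrix algebra, with matrix units $e_{jk}$. For $X=v\otimes e_{12}+Jv\otimes e_{21}$ one has $X^\natural=v^\natural\otimes e_{11}+(Jv)^\natural\otimes e_{22}$. This proves (9), for $\cal A$ and for these tensor products.

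For a mixture $\rho=\sum_jw_j\rho_j$, apply (9) to $\sum_j\sqrt{w_j}\,\xi_{\rho_j}\otimes e_{1j}$, whose representative is $\xi_\rho\otimes e_{11}$. We get

$${\cal E}(\xi_\rho)\le2\sum_jw_j{\cal E}(\xi_{\rho_j}).\tag{10}$$

**(b) Shrinking the interval keeps the energy bounded.** It suffices to prove (5) for $v=y\Omega$ with $y\in{\cal A}'$. Such vectors are dense in the energy norm, by the Reeh–Schlieder theorem and smearing over short times. The state $\omega$ of such a vector obeys $\omega\le\|y\|^2\sigma$.

Let $\gamma_t$ be the Möbius map $\tan\frac\theta2\to e^{-t}\tan\frac\theta2$, acting on both light-cone coordinates, and let $U_t$ implement it. For $t\ge0$ the map $\Theta_t(x)=U_txU_t^*$ sends $\cal A$ into itself and preserves $\sigma$. The state $\omega\circ\Theta_t$ is that of $v_t=U_t^*v$.

Choose a smooth $b$ with $0\le b\le1$ and $|b'|\le2$, equal to $1$ near the closure of $I$ and to $0$ for $|\theta|\ge2\pi/3$. Put $f=b^2$, so that $|f'|\le4$ and $f'^2/f\le16$. The function $f+\tilde f-1$ equals $\tilde f$ on $I$ and $f$ outside $I$. Equation (6) therefore gives $T(f+\tilde f-1)\ge-2c/9$.

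The vector $\zeta=(Jv_t)^\natural$ is $J$-invariant and defines the same state on ${\cal A}'$ as $v_t$. The operator $T(1-f)$ is bounded below and affiliated with ${\cal A}'$. Hence

$${\cal E}(\zeta)=\big\langle T(1-f)+T(1-\tilde f)+T(f+\tilde f-1)\big\rangle_\zeta\ge2\langle T(1-f)\rangle_{v_t}-\frac{2c}9 .$$

Combining this with (9),

$${\cal E}(v_t^\natural)\le2\langle T(f)\rangle_{v_t}+\frac{2c}9=2\langle T(f_t)\rangle_v+\frac{2c}9,\qquad f_t\circ\gamma_t=\gamma_t'f .$$

Now $\gamma_t'=(\cosh t+\sinh t\cos\theta)^{-1}$. On the support of $f$ we have $\cos\theta\ge-\frac12$, so $\gamma_t'\le2$ and $|(\ln\gamma_t')'|\le2$. It follows that $0\le f_t\le2$ and $|f_t'|\le6$. Applying (6) to $3-f_t$ gives $T(f_t)\le3H+3c/2$. Thus ${\cal E}(v_t^\natural)\le6E_0+4c$ for all $t\ge0$.

Let $\cal C$ be the set of countable mixtures of $\sigma$ and the states $\omega\circ\Theta_t$. It is invariant under $\Theta_t$. Its members are bounded by $\|y\|^2\sigma$ and so have finite relative entropy. By (10),

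$${\cal E}(\xi_\rho)\le E\qquad(\rho\in{\cal C}).\tag{11}$$

**(c) The relative entropy falls at a bounded rate.** The modular Hamiltonian of $\Theta_t({\cal A})$ is $k_t=2\pi T(\cosh t\cos\theta-\sinh t)$. Since $\pm T(\cos\theta)\le H$, we have $k_0-k_t\le2\pi(e^t-1)H$.

Apply (7) to $\xi_\rho$ four times, moving one endpoint at a time. This gives $S(\rho)-S(\rho\circ\Theta_t)\le2\pi(e^t-1)E$. Dividing $t$ into small steps, we obtain

$$S(\rho)-S(\rho\circ\Theta_t)\le2\pi Et\qquad(\rho\in{\cal C}).\tag{12}$$

From now on let $\rho=(1-\nu)\omega+\nu\sigma$ with $0<\nu<1$, which is a faithful state. Define

$$\tau=\frac{3\Lambda}\delta,\qquad\epsilon=\frac{10^{-4}}n,\qquad\bar\rho=\epsilon\sum_{j\ge0}(1-\epsilon)^j\rho\circ\Theta_{j\tau}.$$

Then $\bar\rho\in\cal C$ is faithful, and it is almost stationary:

$$\bar\rho=\epsilon\rho+(1-\epsilon)\,\bar\rho\circ\Theta_\tau.\tag{13}$$

The relative entropy of a mixture of two states is at least their average relative entropy minus $\ln2$ [19]. With (12) and (13) this gives

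$$S(\bar\rho)\ge\epsilon S(\rho)+(1-\epsilon)\big(S(\bar\rho)-2\pi E\tau\big)-\ln2,$$

and therefore

$$S(\rho)-S(\bar\rho)\le L\equiv(2\pi E\tau+\ln2)/\epsilon.\tag{14}$$

**(d) An almost stationary state has a sizeable part near the vacuum.** Write $\xi=\xi_{\bar\rho}$ and $r=-\ln\Delta_\xi$. Then $S(\bar\rho)=\langle r\rangle_\xi$, and $e^{-r/2}x\xi=Jx^*\Omega$ for $x\in\cal A$. For real $a$ define

$$p_{\bar\rho}(a)=\Big\langle\frac1{1+e^{r-a}}\Big\rangle_\xi,\qquad\eta_a=u(r-a)\,\xi,\qquad u(s)=\frac1{2\cosh(s/2)}.$$

We shall show that $p_{\bar\rho}(2)>1/20$. Note that $\int u=\pi$ and $\int u^2=1$, and that

$$\int\|\eta_a\|^2da=1,\qquad\langle\Omega,\eta_a\rangle=e^{-a/2}p_{\bar\rho}(a).\tag{15}$$

Following Kosaki [20], consider

$$Q(x)=\bar\rho\big((1-x)^*(1-x)\big)+e^a\sigma(xx^*)=\|\xi-x\xi\|^2+\|e^{(a-r)/2}x\xi\|^2 .$$

Complete the square, and use that ${\cal A}\xi$ is a core for $e^{-r/2}$. This gives

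$$\inf_xQ(x)=p_{\bar\rho}(a),\qquad Q(x)-p_{\bar\rho}(a)\ge\|e^{a/2}x^*\Omega-J\eta_a\|^2.\tag{16}$$

By (13), $Q(\Theta_\tau x)\le Q(x)/(1-\epsilon)$. Along a minimizing sequence, $e^{a/2}x^*\Omega$ tends to $J\eta_a$, and so $e^{a/2}\Theta_\tau(x)^*\Omega$ tends to $U_\tau J\eta_a$. Applying (16) to $\Theta_\tau x$, we find

$$\|(U_\tau-1)J\eta_a\|^2\le\frac\epsilon{1-\epsilon}\le2\epsilon.\tag{17}$$

Let $\Pi$ and $\Pi_>$ project onto $0<H\le\Lambda$ and $H>\Lambda$. With $A=L_1+\bar L_1$, the $SU(1,1)$ disentangling formula reads

$$U_t=e^{\tanh(t/2)A^\dagger}\,(\cosh\tfrac t2)^{-2H}\,e^{-\tanh(t/2)A}.$$

The operator $A$ preserves the range of $\Pi$, because it lowers the energy and $A^\dagger\Omega=0$. At level $j$ above a lowest weight $d$ one has $A^\dagger A=j(2d+j-1)\le H^2$. Hence $\|\Pi U_\tau\Pi\|\le4e^{2\Lambda-\delta\tau}<\frac12$.

Since $J$ commutes with both projectors and $U_\tau\Omega=\Omega$, Eq. (17) implies $\|\Pi\eta_a\|\le\frac12\|\Pi\eta_a\|+\|\Pi_>\eta_a\|+\sqrt{2\epsilon}$. Therefore

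$$\|\Pi\eta_a\|^2\le8\|\Pi_>\eta_a\|^2+16\epsilon.\tag{18}$$

Next we bound the high-energy part. The Fourier transform of $u$ is $\pi/\cosh\pi s$, so Plancherel's theorem gives

$$\int\|\Pi_>\eta_a\|^2da=\int\frac{\pi\,ds}{2\cosh^2\pi s}\,\|\Pi_>\Delta_\xi^{is}\xi\|^2\le(1-\tanh\pi)+\frac{4\pi E}\Lambda<\frac1{40}.\tag{19}$$

Here we bounded the squared norm by $1$ for $|s|>1$. For $|s|\le1$ we bounded it by $e^{2\pi|s|}E/\Lambda$, using (8) and (11).

The number of states enters in the low-energy part. Put $q(a)=\langle u(r-a)\rangle_\xi$, so that $\int q=\pi$. The Cauchy–Schwarz inequality gives

$$\|\Pi\eta_a\|^2\le q(a)\,{\rm Tr}\,[\Pi\,u(r-a)],$$

and the trace integrates over $a$ to $\pi n$. The set where $q\le1/(25n)$ therefore contributes at most $\pi/25$ to $\int\|\Pi\eta_a\|^2da$. Its complement has length at most $25\pi n$. By (18) and (19), the complement contributes at most $\frac8{40}+400\pi n\epsilon=\frac8{40}+\frac\pi{25}$.

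Subtracting the low- and high-energy parts from (15) leaves

$$\int e^{-a}p_{\bar\rho}(a)^2\,da\ge1-\frac9{40}-\frac{2\pi}{25}>\frac12 .$$

The function $p_{\bar\rho}$ is increasing, and the choices $x=0,1$ in (16) show that $p_{\bar\rho}\le\min(1,e^a)$. The integral is thus at most $2e^{-2}+4p_{\bar\rho}(2)$. We conclude that $p_{\bar\rho}(2)>1/20$.

**(e) Return to the original state.** Define $p_\rho$ in the same way from $\xi_\rho$. The functional $Q$ of $\bar\rho$ at $x$ is an average of the functional of $\rho$ at the points $\Theta_{j\tau}x$. Hence $p_{\bar\rho}\ge p_\rho$ everywhere. Moreover $\int[(1+e^{r-a})^{-1}-(1+e^{-a})^{-1}]\,da=-r$, so (14) gives

$$\int(p_{\bar\rho}-p_\rho)\,da=S(\rho)-S(\bar\rho)\le L .$$

It follows that $p_\rho(a_1)\ge1/40$ at $a_1=2+40L$. Otherwise the integrand would exceed $1/40$ throughout $[2,a_1]$.

Finally, $e^{-r/2}\ge2e^{-a/2}/(1+e^{r-a})$ for all real $r$ and $a$. Therefore

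$$\langle\Omega,\xi_\rho\rangle\ge2e^{-a_1/2}p_\rho(a_1)\ge e^{-4-20L}.$$

Here $L=10^4n\,[\pi\Lambda^2/(100\delta)+\ln2]$. Since $c\ge\frac12$ we have $\Lambda\ge2400$, and so $4+20L\le6400\Lambda^2n/\delta$. Letting $\nu\to0$ proves (5).

**(f) OPE coefficients.** Let $\cal O$ be a Hermitian, unit-normalized scalar primary of dimension $d$. In radial quantization, for $0<\varrho<1$, put

$$\Xi=(2\varrho)^{2d}\,{\cal O}(\varrho){\cal O}(-\varrho)\,\Omega .$$

Then $\langle\Omega,\Xi\rangle=1$. Also $\|\Xi\|^2=G(z)$ is the reduced four-point function at $z=\bar z=4\varrho^2/(1+\varrho^2)^2$.

The component of $\Xi$ with energy $H$ scales as $\varrho^H$. The mean energy is therefore

$$\frac{d\ln G}{d\ln\varrho^2}=\sqrt{1-z}\ \frac{d\ln G}{d\ln z}.$$

Crossing makes $z^{-2d}G(z)$ symmetric under $z\to1-z$. At $z=\frac12$, which is $\varrho=\sqrt2-1$, the mean energy is thus exactly $\sqrt2\,d$. This identity underlies the analytic bound of Ref. [8].

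The two insertions are mirror images under $J$, and this places $\Xi$ in $\cal P$ (wedge reflection positivity [21]). To see it, let $\phi={\cal O}(1)$ be the field at the midpoint of $I$. Up to a positive factor, $\Xi=\Delta^{1/4-\kappa}\phi\,\Delta^{2\kappa}\phi\,\Omega$ for some $0<\kappa<\frac14$. For positive $y\in{\cal A}'$, analytic continuation of $[y,\Delta^{is}\phi\Delta^{-is}]=0$ gives

$$\langle\Delta^{-1/4}y\Omega,\ \Delta^{1/4-\kappa}\phi\,\Delta^{2\kappa}\phi\,\Omega\rangle=\langle\Delta^\kappa\phi\Omega,\ y\,\Delta^\kappa\phi\Omega\rangle\ge0 .$$

Self-duality of the cone now shows that $\Xi\in\cal P$.

We may therefore apply (5) to $v=v^\natural=\Xi/\|\Xi\|$, with any $E_0>\sqrt2\,d$. The component of $\Xi$ along $\cal O$ is $(2\varrho)^dC({\cal O},{\cal O},{\cal O})$, so

$$(2\sqrt2-2)^d\,|C({\cal O},{\cal O},{\cal O})|\ \le\ G(\tfrac12)^{1/2}\ \le\ \exp(6400\,\Lambda^2n/\delta).\tag{20}$$

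**(g) The heterotic string.** Tensor the internal theory with one free right-moving Majorana fermion $\psi$, and keep the NS states of integer spin. Then $c=63/2$. A state of dimension below $1$ is a scalar with $\bar h<\frac12$ and contains no $\psi$. The $\delta$ of Section 3 is therefore a valid gap for this theory.

The operators $\Phi_1\psi$, $\Phi_2\psi$ and $\tilde\Phi_3$ are unit scalar primaries with $d=2$. Up to a phase, their three-point coefficient is the one in Eq. (3). We take $E_0=3$, so that $\Lambda=172800$.

On these scalars $C$ is a symmetric trilinear form. Polarization extends (20) to three different Hermitian operators at the cost of a factor $27/6$. Splitting complex operators into Hermitian parts costs a further factor $2^{3/2}$. Inserting this in (3),

$$\lambda_{123}\le27\,g\exp(6400\,\Lambda^2n/\delta).\tag{21}$$

It remains to bound $n$ by $N$, for which we use a standard modular argument [22]. The internal partition function ${\rm Tr}_{NS}\,e^{-\beta(H-31/24)}$ is invariant under $\beta\to4\pi^2/\beta$. The thermal mean of $H$ at $\beta=2\pi$ is therefore $31/24$. By Markov's inequality, the states with $H<3/2$ carry at least a fraction $5/36$ of the thermal weight. Hence ${\rm Tr}_{NS}\,e^{-2\pi H}\le36N/5$.

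The fermion multiplies this trace by less than $1.05$, so $n\le8e^{2\pi\Lambda}N$. Since $N/\delta\ge1$, Eq. (21) gives Eq. (4) with

$$K=4+51200\,\Lambda^2e^{2\pi\Lambda}.$$

This completes the derivation.

Inserting (4) into (2), with tree-level matching at $M_U$, we obtain

$$m_t\le m_*\Big[1+\frac{e^{-2KN/\delta}}{Bg^2}\Big]^{-1/2}.\tag{22}$$

At fixed gauge couplings, a sequence of vacua can approach the Landau-pole value $m_*$ only if $N/\delta\to\infty$.

The conifold indicates that the exponential dependence on $N$ is necessary. At a distance $|\mu|$ from that point in the algebraic modulus, the normalized ${\bf27}^3$ coupling grows as $|\mu|^{-1}\ln^{-3/2}(1/|\mu|)$ [7]. This coupling contains the $SU(5)\times U(1)$ top coupling. In the accepted description of the limit, the gap stays finite and a throat of length proportional to $\ln(1/|\mu|)$ develops, with levels accumulating above dimension $\frac12$ [9, 10]. Then $\ln(\lambda_t/g)$ grows linearly in $N$, as Eq. (4) allows. This remark relies on the throat picture, which the derivation of (4) does not use.

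## 5. Conclusions

The relation $\lambda_t={\cal O}(g)$ of Ref. [1] was inferred from free-fermionic models. We have shown that, as an upper bound, it holds uniformly over all perturbative supersymmetric heterotic vacua with bounded $N/\delta$. The bottom and tau couplings obey the same inequality. Any divergence of these couplings must be accompanied by a closing gap or by an unbounded number of operators below dimension $3/2$. More generally, Eq. (20) shows that the scalar four-point function of a two-dimensional theory with bounded central charge and operator dimension cannot diverge at the crossing-symmetric point while the spectrum stays gapped and of bounded density. This excludes the possibility left open in Ref. [8].

The result has three limitations. It holds at string tree level. It gives no lower bound on $\lambda_t$, and none can hold in this generality, because selection rules may forbid the coupling. Finally, $K$ is enormous, so Eq. (22) does not narrow the numerical ranges for $m_t$ or $\lambda_b/\lambda_\tau$ found in specific models. Our estimates hardly use world-sheet supersymmetry or the $SU(5)\times U(1)$ current algebra, and these are the natural tools for reducing the constant.
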